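\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Cooperative Tree Codes and the Second-Order Rate of the Semi-deterministic Relay Channel with Non-causal State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gattegno, Permuter, Shamai and \"Ozg\"ur found the capacity $C$ of the semi-deterministic relay channel (SD-RC) whose state is known non-causally to the encoder and decoder. We determine the next term. Whenever the relay's observation depends on the encoder's input, the largest code of length $n$ and error probability $\epsilon\in(0,1)$ has log-size $nC+\sqrt n\,L(\epsilon)+o(\sqrt n)$, and we characterize $L(\epsilon)$. No uniqueness, smoothness or positive-variance condition is needed. If the capacity problem has a unique Lagrange multiplier, $L$ is given by a single-letter bivariate Gaussian expression. In general it is given by a minimum cut over time of a Brownian path, and examples show that the normal approximation can fail. We also find the exact strong converse exponent of every SD-RC at every rate. Both results come from a cooperative tree code, which replaces block-Markov coding and in which the relay decodes nothing.
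\end{abstract}

\section{Introduction}
In a semi-deterministic relay channel (SD-RC), the relay observes a function of the channel inputs and the state. An encoder that knows the state can therefore predict everything the relay will send. This paper uses that fact to find how fast the optimal rate approaches capacity, when non-causal channel state information (CSI) is given to the encoder and decoder but not to the relay.

The relay channel goes back to van der Meulen \cite{vdm}. El Gamal and Aref \cite{ea} showed that the partial-decode-forward scheme of Cover and El Gamal \cite{ceg} is optimal for the SD-RC without states. Kolte \emph{et al.} \cite{kop} settled the case of causal CSI by cooperative binning. Gattegno \emph{et al.} \cite[Theorem 1]{gpso} then proved that the capacity with non-causal CSI is
\begin{equation}\label{old}
C=\max\min\{I(X,X_r;Y|S),\ I(X;Y|X_r,Z,S,U)+H(Z|X_r,S,U)-I(U;S)\},
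\end{equation}
with the maximum over $p_{U|S}p_{X_r|U}p_{X|X_r,U,S}$ subject to $I(U;S)\le H(Z|X_r,S,U)$.

Much less is known beyond capacity. Tan \cite{tan} bounded the reliability function of relay channels, and Liu and Li \cite{ll} gave one-shot achievability bounds. Fong and Tan \cite{ft} proved an exponential strong converse for networks with a tight cut-set bound, including the SD-RC without states, and left the exact exponent open. Exact second-order rates were found by Tomamichel and Tan \cite{tt} for point-to-point channels with CSI at both ends, and by Scarlett and Tan \cite{st} for the multiple access channel with degraded message sets. To our knowledge, neither the second-order rate nor the strong converse exponent of the SD-RC was known, even without states. One obstacle is block-Markov coding. In its usual analysis with $b$ blocks, the idle blocks cost order $n/b$ nats and the back-off within the blocks costs order $\sqrt{nb}$. The total is much larger than $\sqrt n$.

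Our main contribution is to determine both quantities for the model of \cite{gpso}. The relay follows a random tree indexed by its observations, and the encoder draws its codewords from the paths of that tree. The resulting bound has one term for each time at which two paths can separate, and a converse matches it term by term. These terms are cuts that place the relay on the decoder's side up to some time and on the encoder's side afterwards. They do not affect capacity, but they can affect the second-order rate.

Several ingredients are borrowed. Random tree codes are classical \cite{gal}, and random relay maps and cuts of a time-unfolded network appear in \cite{adt}. We analyze the code by the Jensen technique of Yassaee \emph{et al.} \cite{yag}, conditioning on one path as in the size-biasing of branching processes \cite{lpp}. Perturbing the input distribution by order $n^{-1/2}$ is an idea from \cite{hek,st}. The converses adapt the arguments of Verd\'u and Han \cite{vh} and of Dueck and K\"orner \cite{dk}.

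Section \ref{s:main} states the results. Sections \ref{s:cases} and \ref{s:ex} contain special cases and examples. Sections \ref{s:p1}--\ref{s:p3} contain the proofs, and Section \ref{s:end} lists what remains open.

\section{Problem Definition and Main Results}\label{s:main}
\subsection{Notation}
Alphabets are finite and logarithms are natural unless stated otherwise. Vector inequalities hold coordinatewise, and $\one=(1,1,1)$. The norm $\|\cdot\|$ is the largest absolute value of a coordinate, maximized also over time for a path. The variable $N_0$ is standard normal, with distribution function $\Phi$.

\subsection{Semi-Deterministic Relay Channel}
The states are i.i.d.\ with probability mass function (PMF) $p_S>0$. Write $A=(S,X,X_r)\in\mathcal A$ for the state together with the inputs of the encoder and the relay. The relay observes $Z=z(A)$, and the decoder observes the output $Y$ of a memoryless channel $W(y|a)$.

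\begin{definition}[Code]
An $(n,M)$ code consists of maps $x^n:[1:M]\times\mathcal S^n\to\mathcal X^n$, $x_{r,i}:\mathcal Z^{i-1}\to\mathcal X_r$ for $1\le i\le n$, and $\hat m:\mathcal Y^n\times\mathcal S^n\to[1:M]$. The message is uniform and independent of $S^n$. The least error probability is $P_e^*(n,M)=1-P_c^*(n,M)$, and $M^*(n,\epsilon)=\max\{M:P_e^*(n,M)\le\epsilon\}$.
\end{definition}

We say that \emph{the relay hears the encoder} if $z(s^\circ,x,x_r^\circ)$ is not constant in $x$ for some pair $(s^\circ,x_r^\circ)$. Otherwise the encoder has no influence on the relay at all.

For a PMF $Q$ of $(A,Y)$, define the vector $\imath^Q(a,y)$ on its support by
\[
\imath^Q_1=\log\frac{Q(y|a)}{Q(y|s)},\qquad
\imath^Q_2=\log\frac{Q(s)Q(y|a)}{Q(s,z,y|x_r)},\qquad
\imath^Q_3=\log\frac{Q(s)}{Q(s,z|x_r)}.
\]
Its mean $I(Q)$ under $Q$ has coordinates
\[
I_1=I(X,X_r;Y|S),\qquad I_2=I(X;Y|X_r,Z,S)+I_3,\qquad I_3=H(Z|X_r,S)-I(X_r;S).
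\]
We identify a PMF $P$ of $A$ with the joint PMF $PW$, and let $\cP$ be the set of those $P$ with $P_S=p_S$. Then
\begin{equation}\label{cap}
C=\max\{\min(I_1(P),I_2(P)):\ P\in\cP,\ I_3(P)\ge0\}.
\end{equation}
Indeed, $U=X_r$ is optimal in \eqref{old}: we have $I(X_r;S)\le I(U;S)$, and removing $U$ from the conditioning cannot decrease $H(Z|X_r,S,U)$ or $I(X;Y|X_r,Z,S,U)$. Our proofs use only \eqref{cap}, as the definition of the number $C$.

Let $\Pi$ be the set of maximizers in \eqref{cap}. The Lagrange multipliers and their polar cone are
\[
\Lambda=\{\lambda\in\mathbb R_+^3:\lambda_1+\lambda_2=1,\ \lambda\cdot I(P)\le C\ \ \forall P\in\cP\},\qquad
\cK=\{v\in\mathbb R^3:\lambda\cdot v\le0\ \ \forall\lambda\in\Lambda\}.
\]
The effects of the state and of the channel noise are measured by
\[
d_P(s)=\E_P[\imath^P\mid S=s]\in\mathbb R^3,\qquad
V(P)=\E_P\big[\operatorname{Cov}\big((\imath_1^P,\imath_2^P)\mid A\big)\big].
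\]
Fix any $P^*\in\Pi$ and write $d_*=d_{P^*}$.

\begin{definition}[Plan]\label{d:plan}
Let $\Xi:[0,1]\to\mathbb R^3$ be continuous with $\Xi(0)=0$. A plan for $\Xi$ has two parts.
\begin{itemize}
\item A \emph{schedule} $(P_\tau)_{0\le\tau\le1}$ in $\cP$. For some $k$ it is constant on each of $k$ equal subintervals, and for all $\tau$,
\begin{equation}\label{sched}
\int_0^\tau I_3(P_u)\,du\ge0,\qquad \int_0^\tau I_2(P_u)\,du+\int_\tau^1I_1(P_u)\,du\ge C.
\end{equation}
\item An \emph{allocation} $G:[0,1]\to\mathbb R^3$. It is continuous, $G(0)=0$, $G_3\ge0$, and every forward increment of $G-\Xi$ lies in $\cK$.
\end{itemize}
The \emph{noise} of the plan is the continuous centered Gaussian process $N=(N_1,N_2)$ with independent increments and $\operatorname{Cov}N(\tau)=\int_0^\tau V(P_u)\,du$.
\end{definition}

Define the minimum cut of a path $f$, and the least probability that a plan fails at level $r$, by
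\[
\Theta(f)=\min_{0\le\tau\le1}\{f_2(\tau)+f_1(1)-f_1(\tau)\},\qquad
e(\Xi,r)=\inf_{\text{plans for }\Xi}\Pr[\Theta(G+N)\le r].
\]
Finally, let $\Xi$ be a Brownian motion with covariance matrix $\operatorname{Cov}(d_*(S))$, and put
\[
F(r)=\E[e(\Xi,r)],\qquad L(\epsilon)=\inf\{r:F(r)\ge\epsilon\}.
\]

\begin{theorem}\label{t:second}
If the relay hears the encoder, then for every $\epsilon\in(0,1)$ the number $L(\epsilon)$ is finite and
\[
\log M^*(n,\epsilon)=nC+\sqrt n\,L(\epsilon)+o(\sqrt n).
\]
\end{theorem}

The path $\Xi$ is the fluctuation of the state. The encoder sees it in advance and chooses a plan, which explains why the infimum is inside the expectation. The allocation records how the three rates are traded against each other at the scale $\sqrt n$. The condition $G_3\ge0$ says that the relay cannot use more information than it has received. The noise $N$ is not known when the plan is chosen.

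When the multiplier is unique, the optimization over paths disappears. Let $\Psi(u;V)$ be the probability that a centered Gaussian pair with covariance $V$ is strictly below $u=(u_1,u_2)$ in both coordinates.

\begin{theorem}\label{t:regular}
If the relay hears the encoder and $\Lambda=\{\lambda\}$, then, with $\sigma^2=\operatorname{Var}(\lambda\cdot d_*(S))$,
\begin{equation}\label{reg}
1-F(r)=\E\Big[\sup_{P\in\Pi}\ \sup_{u:\ \lambda_1u_1+\lambda_2u_2=\sigma N_0-r}\Psi(u;V(P))\Big].
\end{equation}
\end{theorem}

The last theorem concerns rates above capacity and needs no assumption on $z$. For a PMF $Q$ of $(A,Y)$, let $D(Q)=D(Q_S\|p_S)+D(Q_{Y|A}\|W|Q_A)$.

\begin{theorem}\label{t:exp}
For every SD-RC and every $R\ge0$,
\[
\lim_{n\to\infty}-\frac1n\log P_c^*(n,\lceil e^{nR}\rceil)
=\min_Q\big[D(Q)+\max\{0,\,-I_3(Q),\,R-I_1(Q),\,R-I_2(Q)\}\big].
\]
The right side is positive exactly when $R>C$.
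\end{theorem}

\section{Special Cases}\label{s:cases}
The claims of this section are proved in Appendix \ref{a:cases}.

\emph{Case 1: One active cut.} Suppose $\Lambda=\{\lambda\}$ with $\lambda_i=1$ for some $i\in\{1,2\}$. This holds, for instance, if $I_3(P^*)>0$ and $I_1(P^*)\ne I_2(P^*)$. If $V_{ii}$ is constant on $\Pi$, then
\[
L(\epsilon)=\sqrt{\sigma^2+V_{ii}}\ \Phi^{-1}(\epsilon),
\]
which has the same form as the point-to-point result of \cite{tt}.

\emph{Case 2: Two competing cuts.} Suppose $P^*$ has full support, $I_3(P^*)>0$, and $P^*$ does not maximize both $I_1$ and $I_2$ over $\cP$. Then the multiplier is unique and \eqref{reg} applies. Without states we have $\sigma=0$, and \eqref{reg} refines the capacity theorem of \cite{ea}.

\emph{Case 3: No CSI at the decoder.} If $Y$ is also a function of $A$, all three theorems remain true when the decoder does not know the states.

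\section{Examples: The Normal Approximation Can Fail}\label{s:ex}
Logarithms in this section are to base $2$. In both examples, independent uniform inputs maximize $I_1$ and $I_2$ at once, the two maxima are equal, and $I_3(P^*)>0$. Hence $\Lambda=\{(\alpha,1-\alpha,0):0\le\alpha\le1\}$ and $\cK=\{v:v_1\le0,\ v_2\le0\}$. The allocation $G=(\Xi_1,\Xi_2,0)$ is therefore optimal.

\subsection{A Noiseless Link Followed by an Erasure Link}
There is no state, $X$ is binary, and $Z=X$. The relay has four input letters, and $Y$ is $X_r$ erased with probability $1/2$. Here $I_1=H(X_r)/2$, $I_2=I_3=H(X|X_r)$ and $C=1$. The only schedule is the uniform PMF, for which $V_{11}=1$ and $V_{22}=0$. Thus $\Theta(G+N)$ is distributed as the minimum of a standard Brownian motion on $[0,1]$. By the reflection principle,
\[
\log M^*(n,\epsilon)=n+\sqrt n\,\Phi^{-1}(\epsilon/2)+o(\sqrt n).
\]
The two ordinary cuts, $\tau=0$ and $\tau=1$, give the coefficient $\min\{0,\Phi^{-1}(\epsilon)\}$. This is strictly larger for every $\epsilon$.

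\subsection{Two Links Switched by the State}
Let $S=(S',S'')$ be two independent fair bits, let the inputs be binary, and let $Z=S'X$ and $Y=S''X_r$. Then $C=1/2$, $V=0$ and $d_*(s)=(s'',s',s')$. With independent standard Brownian motions $\zeta',\zeta''$,
\[
\Theta(G)=\tfrac12\min_\tau\{\zeta'(\tau)+\zeta''(1)-\zeta''(\tau)\},
\]
a functional familiar from queues in series \cite{gw}. Put $\zeta^\pm=(\zeta''\pm\zeta')/\sqrt2$. Then $\sqrt8\,\Theta(G)=\zeta^+(1)-(2\max\zeta^--\zeta^-(1))$. By Pitman's theorem \cite{pit}, the term in parentheses is distributed as the length $\chi_3$ of a standard Gaussian vector in $\mathbb R^3$. So $L(\epsilon)$ is the $\epsilon$-quantile of $(N_0-\chi_3)/\sqrt8$, with $N_0$ and $\chi_3$ independent.

\section{Proof for Theorem \ref{t:second}}\label{s:p1}
Let $\bc=(C,C,0)$ and $\tilde I(P)=I(P)-D(P_S\|p_S)(0,1,1)$. For $v\in\mathbb R^{\mathcal S}$, write $d_P[v]=\sum_sd_P(s)v(s)$. The next two lemmas assume that the relay hears the encoder. They are proved in Appendix \ref{a:lemmas}.

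\begin{lemma}\label{l:convex}
\begin{enumerate}
\item[(a)] Each moment of $\imath^P$ under $P$ is bounded uniformly in $P$. The maps $I$ and $V$ are continuous. On $\cP$, so are $d_P$ and the covariances given $S=s$ of $\imath^P$ and $\E[\imath^P|A]$. Each coordinate of $\tilde I$ is concave.
\item[(b)] The set $\Lambda$ is nonempty, and $\cK$ contains a vector $v^\circ$ with $v_3^\circ=1$. Given $v\in\cK$ and $\delta>0$, for all large $\theta$ there is $P'\in\cP$ with $\theta(I(P')-\bc)\ge v-\delta\one$.
\item[(c)] Every PMF $P'$ of $A$ satisfies $\tilde I(P')-\bc-d_*[P'_S-p_S]\in\cK$.
\item[(d)] If $P$ is a value of a schedule and $\lambda\in\Lambda$, then $\lambda\cdot I(P)=C$ and $\lambda\cdot d_P=\lambda\cdot d_*$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:plan}
There is a constant $\kappa$, depending only on the channel, with the following properties.
\begin{enumerate}
\item[(a)] If $G$ meets the conditions on an allocation except that only $G_3\ge-\eta$ holds, then some allocation is within $\kappa\eta$ of $G$.
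\item[(b)] The function $e$ is measurable, is nondecreasing and right-continuous in $r$, and satisfies $e(\Xi',r)\le e(\Xi,r+\kappa\|\Xi-\Xi'\|)$.
\item[(c)] $F$ is a distribution function. If $r<r'$ and $F(r)=F(r')$, then $F(r)\in\{0,1\}$.
\end{enumerate}
\end{lemma}

We shall prove that
\begin{align}
\limsup P_e^*(n,M_n)&\le F(r)&&\text{if }\log M_n\le nC+r\sqrt n,\label{dir}\\
\liminf P_e^*(n,M_n)&\ge F(r')&&\text{if }\log M_n\ge nC+r\sqrt n\text{ and }r'<r.\label{con}
\end{align}
By Lemma \ref{l:plan}(c), $L(\epsilon)$ is finite, $F<\epsilon$ to its left and $F>\epsilon$ to its right. Since $P_e^*$ is nondecreasing in $M$, the two bounds imply the theorem.

For a state word $s^n$, let $\xi_n(\tau)=n^{-1/2}\sum_{i\le n\tau}(\mathbf e_{s_i}-p_S)$, where $\mathbf e_s$ is a unit vector. Call a sequence of state words \emph{convergent} if $\xi_n$ tends uniformly to a continuous path $\xi$, and then put $\Xi=d_*[\xi]$. By Donsker's theorem and Skorokhod's representation \cite{ek}, the random words $S^n$ can be coupled so that they are almost surely convergent. The resulting $\Xi$ is the Brownian motion in the definition of $F$.

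Given $k$, \emph{block} $j$ consists of the times $t_{j-1}<i\le t_j$, where $t_j=\lfloor jn/k\rfloor$. We write $\Delta_jf=f(j/k)-f((j-1)/k)$, and $\osc_kf$ for the largest oscillation of $f$ on these $k$ intervals. Given PMFs $Q_1,\dots,Q_n$ of $(A,Y)$, define for $0\le t\le n$
\[
B_t=\sum_{i\le t}\imath_3^{Q_i}(a_i),\qquad
J_t=\sum_{i\le t}\imath_2^{Q_i}(a_i,y_i)+\sum_{i>t}\imath_1^{Q_i}(a_i,y_i).
\]

\subsection{Direct}
We first prove a finite-length bound, valid for every SD-RC. A \emph{design} for $s^n$ consists of an integer $k$, PMFs $Q_1,\dots,Q_n$ that are constant on each block and have $Q_i(s_i)>0$, a number $\beta$, and a PMF $\mu$ on the words $a^n$ with state part $s^n$, such that
\[
\mu(a^n)\le\beta\prod_iQ_i(x_i,x_{r,i}|s_i).
\]
For an integer $\nu\ge1$, put $\rho=2^k(n+|\mathcal X_r|)^{k|\mathcal X_r|}$ and
\begin{equation}\label{gamma}
\Gamma=1+\beta Me^{-J_0}+\frac{\beta\rho}{\nu}\sum_{t=0}^{n-1}\big(e^{-B_t}+Me^{-J_t}\big),
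\end{equation}
with $\Gamma=\infty$ if some $Q_i(a_i,y_i)=0$. Let $\pi_n(s^n)$ be the supremum over designs of $\E[1/\Gamma]$, where $(A^n,Y^n)\sim\mu W^n$.

\begin{lemma}[Tree bound]\label{l:tree}
Suppose the relay sends a fixed letter during a prefix of $n_0\ge0$ channel uses. Suppose also that, with probability at least $1-\eta$ over the prefix states, the encoder can make the relay observe any of $\nu$ distinct words. Then
\[
P_c^*(n_0+n,M)\ge(1-\eta)\,\E[\pi_n(S^n)].
\]
\end{lemma}

\emph{Proof:} Let $q^{(k)}$ be the following law on $\mathcal X_r^n$. For each of the $k$ blocks, draw a PMF uniformly from the simplex and fill the block with i.i.d.\ letters from it. Let $q=\sum_{k\ge1}2^{-k}q^{(k)}$. Under one such uniform mixture, a word of length $l$ has at least $(l+1)^{1-|\mathcal X_r|}$ times its probability under any i.i.d.\ law. Each next letter has conditional probability at least $1/(l+|\mathcal X_r|)$. Hence, for every design and every $t<n$,
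\begin{equation}\label{univ}
q(x_r^{t+1})\ge\rho^{-1}\prod_{i\le t}Q_i(x_{r,i}).
\end{equation}

\emph{Relay:} Each word $\ell\in\mathcal Z^{n_0}$ is the root of a tree with nodes $(\ell,z^t)$, $0\le t<n$. Label each node by a letter drawn from $q(\cdot\,|\,\text{labels of its ancestors})$, using fresh randomness. Having observed $(\ell,z^t)$, the relay sends the label of that node. Let $f(\ell,z^n)\in\mathcal X_r^n$ be the sequence of labels on the path to $z^n$. It has law $q$, and it involves neither the states nor the design.

\emph{Codebook:} Fix the prefix states, a set of $\nu$ roots that the encoder can reach, the word $s^n$, and a design for $s^n$. For $\ell$ in this set, and with $z_i=z(a_i)$, let
\[
w(\ell,a^n)=\frac{\mu(a^n)\,1\{f(\ell,z^n)=x_r^n\}}{\nu\,q(x_r^n)}.
\]
For each message, independently draw a pair $(\ell,a^n)$ with probability proportional to $w$. If $w\equiv0$, use any codebook.

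\emph{Encoder:} Send a prefix that produces $\ell$, and then send $x^n$. Since $f(\ell,z^n)=x_r^n$, induction on time shows that the relay sends $x_r^n$.

\emph{Decoder:} Choose a message with probability proportional to $\tilde W(y^n|a^n)=\prod_iQ_i(y_i|a_i)$, evaluated at its codeword. The best deterministic decoder does at least as well.

\emph{Analysis of error probability:} Fix the tree and apply Jensen's inequality to the other $M-1$ codewords. The normalizing constant of $w$ cancels, and the probability of correct decoding is at least
\begin{equation}\label{jensen}
\sum_{\ell,a^n,y^n}\frac{w(\ell,a^n)W^n(y^n|a^n)}{\sum_{\bar\ell,\bar a^n}w(\bar\ell,\bar a^n)g(\bar a^n)},
\qquad g(\bar a^n)=1+M\frac{\tilde W(y^n|\bar a^n)}{\tilde W(y^n|a^n)}.
\end{equation}
Terms with $w(\ell,a^n)=0$ or $\tilde W(y^n|a^n)=0$ are omitted.

Now average one term over the tree. This replaces the factor $w(\ell,a^n)$ by $\mu(a^n)/\nu$ and conditions the denominator on $f(\ell,z^n)=x_r^n$. Under this conditioning, $w(\bar\ell,\bar a^n)$ has mean $\mu(\bar a^n)/\nu$ if $\bar\ell\ne\ell$. If $\bar\ell=\ell$, let $t$ be the length of the longest common prefix of $\bar z^{n-1}$ and $z^{n-1}$. The two paths share $t+1$ labels and the remaining labels are fresh, so the mean is
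\[
\frac{\mu(\bar a^n)\,1\{\bar x_r^{t+1}=x_r^{t+1}\}}{\nu\,q(x_r^{t+1})}.
\]
The domination of $\mu$ gives, for each $t$,
\begin{align*}
\sum_{\bar a^n:\ \bar z^t=z^t,\ \bar x_r^t=x_r^t}\mu(\bar a^n)g(\bar a^n)
&\le\beta\prod_{i\le t}Q_i(z_i,x_{r,i}|s_i)+\beta M\,\frac{\prod_{i\le t}Q_i(z_i,x_{r,i},y_i|s_i)\prod_{i>t}Q_i(y_i|s_i)}{\tilde W(y^n|a^n)}\\
&=\beta\big(e^{-B_t}+Me^{-J_t}\big)\prod_{i\le t}Q_i(x_{r,i}).
\end{align*}
In the same way, $\sum_{\bar a^n}\mu(\bar a^n)g(\bar a^n)\le1+\beta Me^{-J_0}$. By \eqref{univ}, the conditional mean of the denominator in \eqref{jensen} is at most $\Gamma$. A second use of Jensen's inequality bounds the average of \eqref{jensen} below by $\E[1/\Gamma]$. Choose a nearly optimal design for each $s^n$, average over the states, and fix a good realization of the code. \hfill$\square$

\smallskip
We now turn a plan into a design. Fix $\delta>0$, a convergent sequence of state words, and a plan for its $\Xi$. Constants hidden in $O(\delta)$ depend only on the channel.

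\emph{Step 1: Input distributions.} Take $k$ such that the schedule has a constant value $P_j$ on the $j$th interval, $\osc_kG\le\delta$ and $\osc_k\xi\le\delta$. By Lemma \ref{l:convex}(d),
\[
v_j=\Delta_jG-d_{P_j}[\Delta_j\xi]=\Delta_j(G-\Xi)+(d_*-d_{P_j})[\Delta_j\xi]\in\cK.
\]
By Lemma \ref{l:convex}(b), there are $\theta$ and $P_1',\dots,P_k'\in\cP$ with $\theta(I(P'_j)-\bc)\ge kv_j-\delta\one$. On block $j$, let $Q_i=(1-\theta/\sqrt n)P_j+(\theta/\sqrt n)P_j'$. Concavity gives
\[
I(Q_i)-\bc\ge(1-\theta/\sqrt n)(I(P_j)-\bc)+(kv_j-\delta\one)/\sqrt n.
\]
Also $d_{Q_i}(s_i)=I(Q_i)+d_{Q_i}[\mathbf e_{s_i}-p_S]$, and $d_{Q_i}\to d_{P_j}$. The path $\tau\mapsto\int_0^\tau(kv_{j(u)}\,du+d_{P_u}[d\xi(u)])$, where $j(u)$ is the interval containing $u$, agrees with $G$ at the points $j/k$. Elsewhere it is within $O(\delta)$ of $G$. So for large $n$ and all $t\le t'$,
\begin{equation}\label{drift}
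\sum_{t<i\le t'}\big(d_{Q_i}(s_i)-\bc\big)\ge(n-\theta\sqrt n)\int_{t/n}^{t'/n}(I(P_u)-\bc)\,du+\sqrt n\,\big(G(t'/n)-G(t/n)-O(\delta)\one\big).
\end{equation}

\emph{Step 2: Removing the fluctuation of the inputs.} Draw the inputs from $\prod_iQ_i(x_i,x_{r,i}|s_i)$ and the outputs from $W^n$. Define
\[
T^{(n)}(\tau)=\frac1{\sqrt n}\sum_{i\le n\tau}\big(\E[\imath^{Q_i}|A_i]-d_{Q_i}(s_i)\big),\qquad
N^{(n)}(\tau)=\frac1{\sqrt n}\sum_{i\le n\tau}\big(\imath^{Q_i}(A_i,Y_i)-\E[\imath^{Q_i}|A_i]\big).
\]
The third coordinate of $N^{(n)}$ is zero. The summands are centered, are independent over $i$, and have bounded third moments. The two summands at time $i$ are uncorrelated. The accumulated covariances converge, by Lemma \ref{l:convex}(a) and the convergence of the state frequencies. The functional central limit theorem \cite[Ch.~7]{ek} therefore gives $(T^{(n)},N^{(n)})\Rightarrow(T,N)$. Here $N$ is the noise of the plan, and $T$ is an independent continuous centered Gaussian process.

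Choose $\delta'\in(0,\delta)$ that is not an atom of $\|T\|$. Zero is in the support of $T$, so $\Pr[\|T\|\le\delta']>0$. Let $\mu$ be the input law conditioned on $\|T^{(n)}\|\le\delta'$, an event that depends only on the inputs. This gives a design with bounded $\beta$. Since $T$ and $N$ are independent, we still have $N^{(n)}\Rightarrow N$ under $\mu W^n$.

\emph{Step 3: Evaluating the bound.} Combine \eqref{drift} with \eqref{sched} and $G_3\ge0$. On the support of $\mu W^n$, for large $n$ and all $t$,
\[
B_t\ge-O(\delta)\sqrt n,\qquad J_t\ge nC+\sqrt n\,\big(\Theta(G+N^{(n)})-O(\delta)\big).
\]
Take $\log\nu\ge\kappa'\delta\sqrt n$, where $\kappa'$ is a sufficiently large constant of the channel, and $\log M\le nC+r\sqrt n$. Since $\beta\rho n$ is polynomial in $n$, we have $\Gamma\to1$ uniformly on the event $\Theta(G+N^{(n)})>r+\kappa'\delta$. The functional $\Theta$ is continuous and the plan was arbitrary, so
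\[
\liminf\pi_n(s^n)\ge1-e(\Xi,r+\kappa'\delta).
\]
Fatou's lemma gives $\liminf\E[\pi_n(S^n)]\ge1-F(r+\kappa'\delta)$.

It remains to supply the prefix. Let the relay send $x_r^\circ$. Each occurrence of $s^\circ$ at least doubles the number of words that the encoder can make the relay observe. So a prefix of length $O(\delta)\sqrt n$ provides $\nu$ roots with probability tending to one. Counting the prefix in the blocklength changes $r$ by $O(\delta)$. Lemma \ref{l:tree} now gives $\limsup P_e^*\le F(r+O(\delta))$, and \eqref{dir} follows as $\delta\downarrow0$. \hfill$\square$

\subsection{Converse}
The next lemma also holds for every SD-RC. Conditional PMFs given an event of probability zero are defined arbitrarily.

\begin{lemma}[Cuts in time]\label{l:cut}
Fix an $(n,M)$ code and PMFs $Q_1,\dots,Q_n$. Let $\mathbb Q$ be the law obtained by running the code with independent states $S_i\sim Q_i(s)$ and channels $Q_i(y|a)$. Let $\mathrm E$ be the event that $Q_i(A_i,Y_i)>0$ for all $i$. For every $t$ and every real $\gamma$,
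\[
\mathbb Q[\mathrm E,\ B_t\le-\gamma]\le e^{-\gamma},\qquad
\mathbb Q[\mathrm E,\ \text{correct decoding},\ J_t\le\log M-\gamma]\le e^{-\gamma}.
\]
\end{lemma}

\emph{Proof:} Throughout, $x_{r,i}=x_{r,i}(z^{i-1})$. If the first event can occur with $S^t=s^t$, then some $z^t$ satisfies $\prod_{i\le t}Q_i(s_i)\le e^{-\gamma}\prod_{i\le t}Q_i(s_i,z_i|x_{r,i})$. The last product sums to one over $(s^t,z^t)$, as we see by summing in reverse order of time. This proves the first bound.

An outcome in the second event is determined by $(s^n,y^n)$, since its message is $\hat m(y^n,s^n)$. Its probability is
\[
\frac1M\prod_iQ_i(s_i)Q_i(y_i|a_i)\le e^{-\gamma}\prod_{i\le t}Q_i(s_i,z_i,y_i|x_{r,i})\prod_{i>t}Q_i(s_i,y_i).
\]
The product on the right sums to one over $(s^n,z^t,y^n)$. \hfill$\square$

\smallskip
\emph{Step 1: Reduction to one input word.} Fix $k$ and let $\gamma=n^{1/4}$. For a word $a^n$, let $\hat P_j$ be its type on block $j$, and compute $B_t$ and $J_t$ with $Q_i=\hat P_jW$ on that block. Call $a^n$ \emph{admissible} if $\min_{0\le j\le k}B_{t_j}>-\gamma$. Let
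\[
h_n(s^n)=\min\ \Pr\Big[\min_{0\le j\le k}J_{t_j}\le nC+r\sqrt n-\gamma\ \Big|\ A^n=a^n\Big],
\]
where the outer minimum is over admissible words with state part $s^n$. Put $h_n(s^n)=1$ if there are none.

The type of a word maximizes its likelihood. Hence an outcome with block types $(\hat P_j)$ is at least as likely under the corresponding $\mathbb Q$ as under the true law. Apply Lemma \ref{l:cut} to each tuple of types and each $t_j$. For $\log M_n\ge nC+r\sqrt n$, we obtain
\begin{equation}\label{hbound}
P_e^*(n,M_n)\ge\E[h_n(S^n)]-2(k+1)(n+1)^{k|\mathcal A|}e^{-\gamma}.
\end{equation}

\emph{Step 2: Extracting a schedule.} Fix a convergent sequence of state words. Pass to a subsequence on which $h_n$ tends to its lower limit, which we may assume is less than one. Take minimizing words $a^n$, and pass to a further subsequence on which $\hat P_j\to P_j$ for each $j$. Then $P_j\in\cP$. With $n_j=t_j-t_{j-1}$,
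\[
B_{t_j}=\sum_{l\le j}n_lI_3(\hat P_l),\qquad
\E[J_{t_j}|a^n]=\sum_{l\le j}n_lI_2(\hat P_l)+\sum_{l>j}n_lI_1(\hat P_l),
\]
and $J_{t_j}$ has conditional variance $O(n)$. Admissibility gives the first inequality of \eqref{sched} at $\tau=j/k$. The second also holds there, since otherwise $h_n\to1$ by Chebyshev's inequality. By linearity, $(P_j)$ is a schedule. Let $N$ be its noise. By Lyapunov's central limit theorem, the centered block sums of $(\imath_1,\imath_2)$, divided by $\sqrt n$, converge jointly to $(\Delta_jN)_j$. We couple them so that the convergence is almost sure.

\emph{Step 3: Extracting an allocation.} Lemma \ref{l:convex}(c) gives
\[
v_j=\frac{n_j}{\sqrt n}\big(\tilde I(\hat P_j)-\bc\big)-d_*[\Delta_j\xi_n]\in\cK.
\]
Let $G^{(n)}$ be $\Xi$ plus the piecewise linear path from $0$ with increments $v_j$. Since $\xi_n$ is bounded, $n_jD(\hat P_{j,S}\|p_S)=O(1)$. Therefore
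\[
\Delta_jG^{(n)}=\frac{n_j}{\sqrt n}\big(I(\hat P_j)-\bc\big)+o(1).
\]
Let $\bar f$ denote the linear interpolation of $f$ at the points $j/k$. Then $\|G^{(n)}-\bar G^{(n)}\|\le\osc_k\Xi$ and
\[
\frac{\min_jJ_{t_j}-nC}{\sqrt n}=\Theta(\bar G^{(n)}+\bar N)+o(1).
\]
Admissibility gives $G_3^{(n)}\ge-\osc_k\Xi-o(1)$. By Lemma \ref{l:plan}(a), some allocation $\hat G^{(n)}$ is within $\kappa\osc_k\Xi+o(1)$ of $G^{(n)}$. Since $\Theta$ is $3$-Lipschitz,
\[
\Theta(\bar G^{(n)}+\bar N)\le\Theta(\hat G^{(n)}+N)+3(\kappa+1)\osc_k\Xi+3\osc_kN+o(1).
\]
The paths $G^{(n)}$ need not be bounded in $n$, but none of these errors depends on their size.

Fix $\delta>0$, and let $\eta_k$ be the supremum of $\Pr[\osc_kN>\delta]$ over all schedules. Since $V$ is bounded, the reflection principle and a union bound give $\eta_k\to0$. We have shown that
\[
\liminf h_n(s^n)\ge e\big(\Xi,\ r-4\delta-3(\kappa+1)\osc_k\Xi\big)-\eta_k.
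\]
Insert this in \eqref{hbound} and apply Fatou's lemma, first as $n\to\infty$ and then as $k\to\infty$. The result is $\liminf P_e^*\ge F(r-5\delta)$, which proves \eqref{con}. \hfill$\square$

\section{Proof for Theorem \ref{t:regular}}\label{s:p2}
Here $\cK$ is a half-space, and $\lambda\cdot\Xi(1)$ is distributed as $\sigma N_0$. Fix $\Xi$. We show that $1-e(\Xi,r)$ equals the double supremum in \eqref{reg}, with $\lambda\cdot\Xi(1)$ in place of $\sigma N_0$.

\subsection{Direct}
Take $P\in\Pi$ and $u$ with $\lambda_1u_1+\lambda_2u_2=\lambda\cdot\Xi(1)-r$. Use the constant schedule $P$. For $b>0$, let
\[
g(\tau)=(u_2-u_1)\tau+b\tau(1-\tau),\qquad G=(\lambda\cdot\Xi-\lambda_2g,\ \lambda\cdot\Xi+\lambda_1g,\ 0).
\]
Then $\lambda\cdot G=\lambda\cdot\Xi$, so $G$ is an allocation. Moreover $G_i(1)=r+u_i$ for $i=1,2$, and $G_2-G_1=g$. As $b\to\infty$, every cut with $0<\tau<1$ increases to infinity. By continuity of the paths, $\Theta(G+N)$ increases to $r+\min_i(u_i+N_i(1))$. Hence $\Pr[\Theta(G+N)>r]\to\Psi(u;V(P))$. \hfill$\square$

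\subsection{Converse}
Take any plan and put $u_i=G_i(1)-r$. Since $G_3(1)\ge0$, we have $\lambda_1u_1+\lambda_2u_2\le\lambda\cdot\Xi(1)-r$. The cuts $\tau=0$ and $\tau=1$ give
\[
\Pr[\Theta(G+N)>r]\le\Psi\Big(u;\int_0^1V(P_\tau)\,d\tau\Big).
\]
Let $\bar P=\int_0^1P_\tau\,d\tau$. Concavity gives $I(\bar P)\ge\int I(P_\tau)\,d\tau\ge\bc$, so $\bar P\in\Pi$. Since $\lambda\cdot I(\bar P)\le C$, we have $I_i(\bar P)=\int I_i(P_\tau)\,d\tau$ whenever $\lambda_i>0$. The difference of the two sides is $\int\E_{P_\tau}[\imath_i^{\bar P}-\imath_i^{P_\tau}]\,d\tau$, an average of conditional divergences. For such $i$, it follows that $\imath_i^{P_\tau}=\imath_i^{\bar P}$ on the support of $P_\tau$.

Thus $\int V(P_\tau)\,d\tau$ and $V(\bar P)$ agree on the coordinates with $\lambda_i>0$. Increase $u$ until its constraint is an equality. If some $\lambda_i=0$, also let $u_i\to\infty$. This bounds the probability by the required supremum. \hfill$\square$

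\section{Proof for Theorem \ref{t:exp}}\label{s:p3}
Let $M=\lceil e^{nR}\rceil$ and $E(Q)=\max\{0,-I_3(Q),R-I_1(Q),R-I_2(Q)\}$. The function $D+E$ is continuous on the compact set where $D$ is finite, so its minimum is attained. By \eqref{cap}, the minimum is zero exactly when $R\le C$.

\subsection{Direct}
Let $Q$ be a minimizer. Apply Lemma \ref{l:tree} with $n_0=0$ and $\nu=1$. For state words in the support of $Q_S^n$, use the design $k=\beta=1$, $Q_i=Q$ and $\mu=\prod_iQ(x_i,x_{r,i}|s_i)$.

Fix $\delta>0$. Let $\mathcal T$ be the set of $(a^n,y^n)$ in the support of $Q^n$ for which all initial partial sums of $\imath^Q$ and of $\log\frac{Q(s)Q(y|a)}{p_S(s)W(y|a)}$ are within $\delta n$ of their means under $Q^n$. Kolmogorov's inequality gives $Q^n(\mathcal T)\to1$. On $\mathcal T$, for all $t$,
\[
-B_t\le n\max\{0,-I_3(Q)\}+\delta n,\qquad J_t\ge n\min\{I_1(Q),I_2(Q)\}-3\delta n.
\]
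So $\Gamma\le e^{n(E(Q)+4\delta)}$ for large $n$. Also, $p_S^n\mu W^n\ge e^{-n(D(Q)+\delta)}Q^n$ on $\mathcal T$. Therefore
\[
P_c^*(n,M)\ge Q^n(\mathcal T)\,e^{-n(D(Q)+E(Q)+5\delta)}.\tag*{$\square$}
\]

\subsection{Converse}
Fix a code and a joint type $Q$ of $(A^n,Y^n)$, and take $Q_i=Q$ in Lemma \ref{l:cut}. The true probability of an outcome of type $Q$ is $e^{-nD(Q)}$ times its probability under $\mathbb Q$. On such outcomes, $B_n=nI_3(Q)$, $J_0=nI_1(Q)$ and $J_n=nI_2(Q)$. The lemma gives
\[
\Pr[\text{correct decoding, type }Q]\le e^{-nD(Q)}\min\big\{1,\ e^{nI_3(Q)},\ e^{nI_1(Q)}/M,\ e^{nI_2(Q)}/M\big\}\le e^{-n(D(Q)+E(Q))}.
\]
There are only polynomially many types, which completes the proof. \hfill$\square$

\section{Conclusions and final remarks}\label{s:end}
A single tree code attains both the second-order rate and the strong converse exponent of the SD-RC with non-causal CSI. The causality of the relay does not affect the second-order formula when the Lagrange multiplier is unique, since only the two ordinary cuts appear in \eqref{reg}. Otherwise it can, as the examples show, and the limit law need not be Gaussian.

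Theorem \ref{t:second} makes no claim when the relay cannot hear the encoder, and it does not estimate the $o(\sqrt n)$ remainder. We have not determined the reliability function below capacity. We removed the decoder's CSI only for deterministic $Y$. Noisy links to the relay, which were left open in \cite{gpso}, are also outside the reach of this scheme, because the encoder must know the relay's position in the tree.

\appendices
\section{Proofs for Lemmas \ref{l:convex} and \ref{l:plan}}\label{a:lemmas}
\emph{Lemma \ref{l:convex}(a).} Each probability appearing in $\imath^P(a,y)$ lies between $P(a,y)$ and $1$. Hence $\|\imath^P(a,y)\|\le3\log(1/P(a,y))$ and $\|\E[\imath^P|A=a]\|\le3\log(|\mathcal Y|/P(a))$. The moment bounds and the continuity follow, since $x\log^mx\to0$ as $x\downarrow0$ and $p_S>0$. Concavity follows from that of conditional entropy, because
\begin{gather*}
\tilde I_1=H(Y|S)-H(Y|A),\qquad \tilde I_3=H(S,Z|X_r)+\E\log p_S(S),\\
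\tilde I_2=H(S,Z,Y|X_r)-H(Y|A)+\E\log p_S(S),
\end{gather*}
and $H(Y|A)$ is linear in $P$.

\emph{Lemma \ref{l:convex}(b).} The set $\mathcal R=\{u:u\le I(P)\text{ for some }P\in\cP\}$ is convex, and $\bc$ lies on its boundary. Let $\cK'$ be the closed cone generated by $\mathcal R-\bc$. Its polar consists of the $\lambda\ge0$ with $\lambda\cdot I(P)\le\lambda\cdot\bc$ on $\cP$, and it contains a nonzero vector by the supporting hyperplane theorem.

Taking $X_r=x_r^\circ$ and $X$ uniform shows that $(0,0,h)\in\mathcal R$ for some $h>0$. Hence $v^\circ=(-C/h,-C/h,1)\in\cK'$, and every nonzero polar vector has $\lambda_1+\lambda_2>0$. Thus $\Lambda$ is nonempty and generates the polar. The bipolar theorem gives $\cK=\cK'$, and so the last assertion holds for some $\theta$. It then holds for every larger $\theta$, by mixing $P'$ with $P^*$.

\emph{Lemma \ref{l:convex}(c) and (d).} For $P\in\cP$ and a PMF $p$ on $\mathcal S$, let $P^p=p\,P_{X,X_r|S}$. Each coordinate of $d_P[p]-\tilde I(P^p)$ is a conditional divergence between marginals of $P^pW$ and $PW$. Hence
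\begin{equation}\label{taylor}
0\le d_P[p]-\tilde I(P^p)\le D(p\|p_S)\one.
\end{equation}
Let $\lambda\in\Lambda$, and note that $\lambda\cdot I(P^*)=C$. Given $P'$ and a small $\alpha>0$, put $p=(p_S-\alpha P'_S)/(1-\alpha)$. Then $\alpha P'+(1-\alpha)(P^*)^p\in\cP$. Concavity and \eqref{taylor} give
\[
C\ge\alpha\,\lambda\cdot\tilde I(P')+(1-\alpha)\,\lambda\cdot d_*[p]-O(\alpha^2)
=C+\alpha\,\lambda\cdot\big(\tilde I(P')-d_*[P'_S]\big)-O(\alpha^2).
\]
So $\lambda\cdot\tilde I(P')\le\lambda\cdot d_*[P'_S]=C+\lambda\cdot d_*[P'_S-p_S]$, which is (c).

A schedule has $\int I(P_\tau)\,d\tau\ge\bc$, while $\lambda\cdot I\le C$ on $\cP$. Each of its values $P$ therefore has $\lambda\cdot I(P)=C$. Applying (c) to $P^p$ and using \eqref{taylor} gives $\lambda\cdot(d_P-d_*)[p]\le O(\|p-p_S\|^2)$. The left side is linear in $p$ and vanishes at the interior point $p_S$, so it vanishes identically. This proves (d). \hfill$\square$

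\smallskip
\emph{Lemma \ref{l:plan}(a) and (b).} For (a), add $v^\circ\max_{u\le\tau}(-G_3(u))$ to $G(\tau)$. In particular, a plan always exists: take $P_\tau=P^*$ and repair $G=\Xi$ in this way. If $G$ is an allocation for $\Xi$, repair $G+\Xi'-\Xi$ to get one for $\Xi'$. Since $\Theta$ is $3$-Lipschitz, the inequality in (b) follows for a suitable $\kappa$. An infimum of nondecreasing right-continuous functions has the same two properties. The inequality then makes $e$ upper semicontinuous, and hence measurable.

\emph{Lemma \ref{l:plan}(c).} By dominated convergence, $F$ is right-continuous and $F(-\infty)=0$. For any $\lambda\in\Lambda$, the cuts $\tau=0$ and $\tau=1$ give
\[
\Theta(G+N)\le\lambda\cdot\Xi(1)+\lambda_1N_1(1)+\lambda_2N_2(1).
\]
Since $V$ is bounded, $F(+\infty)=1$.

We use the following form of the Gaussian isoperimetric inequality \cite{bor}. If $\Theta$ is the minimum of a continuous Gaussian process on $[0,1]$ with variances at most $\sigma_0^2$, then for $r<r'$,
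\[
\Pr[\Theta\le r']\ge\Phi\big(\Phi^{-1}(\Pr[\Theta\le r])+(r'-r)/\sigma_0\big).
\]
One value $\sigma_0>0$ serves for all plans, so $e(\Xi,r')>e(\Xi,r)$ whenever $0<e(\Xi,r)<1$.

Suppose that $F(r)=F(r')\in(0,1)$. Then almost surely $e(\Xi,r)=e(\Xi,r')\in\{0,1\}$. The sets $\{e(\cdot,r')=0\}$ and $\{e(\cdot,r)=1\}$ thus have positive probabilities that sum to one. By (b), they are at distance at least $(r'-r)/\kappa$. Their closures split the support of $\Xi$ into two disjoint nonempty closed sets. This is impossible, because the support of a centered Gaussian measure is a linear subspace. \hfill$\square$

\section{Proofs for special cases}\label{a:cases}
\emph{Case 1.} We have $I(P^*)\ge\bc$ and $\lambda\cdot(I(P^*)-\bc)\le0$. So $\lambda$ vanishes on every coordinate where the first inequality is strict, which gives the sufficient condition. If $\lambda_i=1$, the other coordinate of $u$ in \eqref{reg} may tend to infinity. Then $F$ is the distribution function of a centered Gaussian with variance $\sigma^2+V_{ii}$.

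\emph{Case 2.} Every multiplier has $\lambda_3=0$, and $P^*$ is an interior maximizer of $\lambda\cdot I$ on $\cP$. Two distinct multipliers would force the gradients of both $I_1$ and $I_2$ along $\cP$ to vanish at $P^*$. By concavity, $P^*$ would maximize both.

\emph{Case 3.} Take an optimal $(n,nM)$ code with CSI at the decoder. Let $b(s^n)\le nM$ be the number of messages that it decodes correctly under $s^n$. These messages have distinct outputs. Keep the relay, and let a decoder without CSI apply a uniformly random map $\mathcal Y^n\to[1:M]$. The encoder produces, if it can, one of the $b(s^n)$ outputs that is mapped to its message. It succeeds with probability at least
\[
1-e^{-b(s^n)/M}\ge(1-e^{-n})\frac{b(s^n)}{nM}.
\]
The optimal success probability without CSI at the decoder therefore lies between $(1-e^{-n})P_c^*(n,nM)$ and $P_c^*(n,M)$. A factor $n$ in the code size affects neither \eqref{dir}, since $F$ is right-continuous, nor the exponent, which is continuous in $R$. \hfill$\square$

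\end{document}
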